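\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\en}{en}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cL}{\mathcal L(\Lambda)}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\bar\chi_\Lambda}

\title{Finitely many factors suffice for the positivity of the tails of the Macdonald identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

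\begin{document}

\begin{abstract}
We cut off the series side of a Macdonald identity according to length in the affine Weyl group. For every affine root system, twisted or untwisted, we prove that one finite part of the product side makes all the resulting tails nonnegative. The same holds for all parabolic truncations and for the Weyl--Kac numerator of any integrable highest weight module. The quotients are nonnegative combinations of irreducible characters of the Levi subalgebra. For the Jacobi triple product, Ding and Sun showed that the factor $(q;q)_\infty$ can be dropped, and Zhou conjectured that finitely many factors are enough. Our theorem establishes a finite-factor phenomenon in every rank, and it gives truncated Nekrasov--Okounkov inequalities for $t$-cores. We also show that it fails in hyperbolic type with at least three nodes.
\end{abstract}

\maketitle

\section{Introduction and main results}

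Write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. Andrews and Merca \cite{AM} discovered that each tail of Euler's series
\[
(q;q)_\infty=\sum_{j\ge0}(-1)^jq^{j(3j+1)/2}(1-q^{2j+1})
\]
has coefficients of one sign after division by $(q;q)_\infty$. They, and independently Guo and Zeng \cite{GZ}, conjectured the analogue for specializations of the Jacobi triple product. This was proved by Mao \cite{Mao} and by Yee \cite{Yee}. Chan, Ho and Mao \cite{CHM} obtained similar theorems for the quintuple product.

Later work asks how much of the infinite product is needed. Put
\[
\Theta_k(z,q)=\sum_{j\ge k}(-1)^{j-k}q^{j(j+1)/2}(z^{-j}+\dots+z^j),
\]
so that $\Theta_0=(q,zq,q/z;q)_\infty$. Merca \cite{Merca} conjectured that the factor $(q;q)_\infty$ is superfluous. Ding and Sun \cite{DS} settled this by proving that $\Theta_k/(zq,q/z;q)_\infty$ has nonnegative coefficients for $k\ge1$, and Zhou \cite{Zhou2} gave a second proof. There are signs that far less is needed; see \cite[Section 5]{CHM}. Yao \cite{Yao} and Zhou \cite{Zhou1} proved that three factors suffice for all tails of Euler's series. Zhou also proposed the following, with strict positivity in the natural range.

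\begin{conj}[Zhou \cite{Zhou1}]\label{conj}
For $k\ge1$ and $d\ge2$, the series $\Theta_k/(zq,q/z;q)_d$ has nonnegative coefficients.
\end{conj}

The triple and quintuple products are the two Macdonald identities \cite{Mac} of rank one. We prove that finitely many factors suffice for every Macdonald identity.

Let $\fg$ be an affine Kac--Moody algebra \cite{Kac} with Cartan subalgebra $\mathfrak h$, simple roots $\alpha_0,\dots,\alpha_r$, root lattice $Q$, null root $\delta$, Weyl vector $\rho$ and Weyl group $W$. Put $q=e^{-\delta}$. Fix a proper subset $J$ of the nodes, possibly empty. It determines a finite root system $\Delta_J$, a finite group $W_J$ and a Levi subalgebra $\fl\supseteq\mathfrak h$. Let $\chi_\mu$ be the character of the finite-dimensional irreducible $\fl$-module of highest weight $\mu$, and let $W^J$ be the set of shortest elements of the cosets $W_Jw$. Put $\deg\sum\beta_i\alpha_i=\sum_{i\notin J}\beta_i$.

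Fix a dominant integral weight $\Lambda$, either zero or of positive level. Define
\[
T_k=\sum_{w\in W^J,\ \ell(w)\ge k}(-1)^{\ell(w)-k}\chi_{w(\Lambda+\rho)-\rho},
\qquad
D_d=\prod_{1\le\deg\alpha\le d}(1-e^{-\alpha})^{\operatorname{mult}\alpha},
\]
where $\alpha$ runs over roots. Let $D_d^{\rm re}$ be the part of $D_d$ coming from real roots. For finite $d$ both are finite products. The Weyl--Kac formula says that $T_0/D_\infty$ is the character of the irreducible $\fg$-module $\cL$. For $\Lambda=0$ it is the Macdonald identity $T_0=D_\infty$. In type $A_1^{(1)}$ with $J=\{1\}$ and $\Lambda=0$, we have $T_k=\Theta_k$ and $D_d^{\rm re}=(zq,q/z;q)_d$.

\begin{theorem}\label{thm:main}
For every $\fg$, $J$ and $\Lambda$ there is an integer $d$ such that, for all $k\ge1$, the series $T_k/D_d$ is a nonnegative integral combination of the characters $\chi_\mu$. In particular, all its coefficients are nonnegative.
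\end{theorem}

At the level of coefficients, the imaginary factors can be removed as well, up to a finite set of possible exceptions.

\begin{theorem}\label{thm:real}
Let $d$ be sufficiently large in terms of $\fg$, $J$ and $\Lambda$. If $\Lambda$ has positive level, then $T_k/D_d^{\rm re}$ has nonnegative coefficients for all $k\ge1$. If $\Lambda=0$, the same holds except possibly for the coefficient of the monomial $q^n$, for pairs $(k,n)$ in a finite set independent of $d$.
\end{theorem}

For $\Theta_k$ and large $d$, the exceptional coefficients agree with those for $d=\infty$, so \cite{DS} disposes of them. Thus Conjecture \ref{conj} holds for all large $d$. Our values of $d$ are not explicit.

In type $A$, Theorem \ref{thm:main} truncates the Nekrasov--Okounkov expansion of $(q;q)_\infty^{t^2-1}$. For a partition $\lambda$, let $\mathcal H(\lambda)$ be its multiset of hook lengths, and let $s_t(\lambda)$ be the number of hooks shorter than $t$.

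\begin{corollary}\label{cor:core}
For every $t\ge2$ there is an integer $d$ such that, for all $k\ge1$,
\[
\frac{(-1)^k}{(q;q)_d^{\,t^2-1}}\sum_{\substack{\lambda\ \text{a $t$-core}\\ s_t(\lambda)\ge k}}q^{|\lambda|}\prod_{h\in\mathcal H(\lambda)}\Bigl(1-\frac{t^2}{h^2}\Bigr)
\]
has nonnegative coefficients.
\end{corollary}

Our starting point is the following classical theorem. Let $\fu_j=\bigoplus_{\deg\alpha=j}\fg_{-\alpha}$ and $\fu=\bigoplus_{j\ge1}\fu_j$.

\begin{theorem}[Kostant \cite{Kos}; Garland and Lepowsky \cite{GL}]\label{thm:GL}
For $\fg$ of finite or affine type, the $\fl$-module $H_i(\fu,\cL)$ has character $\sum\chi_{w(\Lambda+\rho)-\rho}$, summed over the $w\in W^J$ of length $i$.
\end{theorem}

The case $d=\infty$ of Theorem \ref{thm:main} follows formally from this, by the standard argument of truncating a resolution of the kind found in \cite{BGG}. The difficulty is to make $d$ finite and independent of $k$, since the terms of $T_k$ differ by roots whose degrees grow with $k$.

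For large $k$ we group the alcoves into columns that cross the cut $\ell(w)=k$. Each column is positive, by Theorem \ref{thm:GL} for a finite Weyl group and a telescoping of consecutive groups. The telescoping was suggested by the pairing of consecutive blocks in \cite{DS}. The remaining alcoves nearly cancel. For each of the finitely many other $k$, homology confines any negative terms to a narrow cone, and there a growth estimate excludes them.

Section \ref{sec:pre} sets up coordinates and an order on series. Section \ref{sec:canc} proves the basic cancellations. Section \ref{sec:late} treats large $k$. Section \ref{sec:early} treats fixed $k$ and completes the proofs, and Section \ref{sec:rem} lists some questions. Appendix \ref{app} shows that the theorems fail in hyperbolic type.

\section{Alcoves, characters, and an order on series}\label{sec:pre}

\subsection{Alcoves}
Put $\kappa=(\Lambda+\rho,\delta)>0$. Choose a $W_J$-fixed point $o\in\Lambda+\rho+Q_{\mathbb R}$ with $(o,o)=(\Lambda+\rho,\Lambda+\rho)$. To find one, project $\Lambda+\rho$ orthogonally to $\Delta_J$ and add a multiple of $\delta$. The space $V=\{\gamma\in Q_{\mathbb R}:(\gamma,o)=0\}$ is Euclidean of dimension $r$ and contains $\Delta_J$. For $\gamma\in Q_{\mathbb R}$ and $\xi\in\Lambda+\rho+Q_{\mathbb R}$, write
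\[
\gamma=\bar\gamma-\en(\gamma)\delta,\qquad \xi=o+\bar\xi-\en(\xi)\delta\qquad(\bar\gamma,\bar\xi\in V).
\]
We call $\en$ the \emph{energy}. Multiplication by $q$ raises it by one. The spaces $\fu_j$ have bounded dimension, and their weights satisfy $|\bar\gamma|=O(1)$ and $\en\gamma=j/\deg\delta+O(1)$.

The group $W$ acts on $V$ as an irreducible affine reflection group, and $W_J$ acts linearly. Let $x_0=\overline{\Lambda+\rho}$ and $X=Wx_0$. There is one point of $X$ inside each alcove. For $x=wx_0$ put $\xi(x)=w(\Lambda+\rho)$, $\ell(x)=\ell(w)$ and $\sgn(x)=(-1)^{\ell(w)}$. Invariance of the form gives
\[
\en\xi(x)=E(x),\qquad\text{where }E(x)=|x|^2/(2\kappa).
\]

We recall some standard facts; see \cite[Chapter 6]{Kac} and \cite[VI, \S2]{Bou}. There are a reduced irreducible root system $\Phi$ of linear forms on $V$ and a vertex $\zeta_0$ of the alcove of $x_0$ such that the walls are given by $a(x-\zeta_0)\in\mathbb Z$, $a\in\Phi$. We have $W=\Gamma\rtimes W_0$. Here $\Gamma$ is the coroot lattice of $\Phi$, and the stabilizer $W_0$ of $\zeta_0$ is generated by all but one of the simple reflections. The length $\ell(x)$ counts the walls between $x_0$ and $x$, so
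\[
\ell(x)=\|x\|+O(1),\qquad\text{where }\|x\|=\sum_{a\in\Phi^+}|a(x)|.
\]
The translation $t_\lambda$ by $\lambda\in\Gamma$ preserves $\sgn$. It sends each $\alpha_i$ to $\alpha_i+m\delta$ with an integer $m=O(|\lambda|)$.

\subsection{Characters}
For $\xi\in\Lambda+\rho+Q$ put
\[
\chi[\xi]=\frac{\sum_{v\in W_J}(-1)^{\ell(v)}e^{v\xi-\rho}}{\prod_{\alpha\in\Delta_J^+}(1-e^{-\alpha})},\qquad
p(x)=\prod_{\alpha\in\Delta_J^+}\frac{(x,\alpha)}{(\rho,\alpha)},\qquad b=|\Delta_J^+|.
\]
Then $\chi[\xi]$ is zero or $\pm$ an irreducible character, with signed dimension $p(\bar\xi)$. The linear map $e^\xi\mapsto\chi[\xi]$ commutes with multiplication by $W_J$-invariant elements of $\mathbb R[Q]$. Call $x$ \emph{dominant} if $(x,\alpha)>0$ for all $\alpha\in\Delta_J^+$. With $\Psi(x)=\chi[\xi(x)]$, the function $\sgn(x)\Psi(x)$ is $W_J$-invariant, and
\[
T_k=\sum_{x\in X\text{ dominant},\ \ell(x)\ge k}(-1)^{\ell(x)-k}\Psi(x).
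\]

We prove the two theorems together, by working in either of two settings.
\begin{itemize}
\item[(L)] A module is a finite-dimensional weight module over $\fl$, and $\fv_j=\fu_j$.
\item[(H)] A module is a finite-dimensional weight module over $\mathfrak h$, and $\fv_j$ is the sum of the real root spaces in $\fu_j$.
\end{itemize}
Our series have finitely many terms below any given degree. Write $F\ge0$ if $F$ is a nonnegative real combination of characters of irreducible modules. Put
\[
P_d=\ch\Sym(\fv_1\oplus\dots\oplus\fv_d).
\]
This is $1/D_d$ in setting (L) and $1/D_d^{\rm re}$ in setting (H). For a module $Y$ put $\bar\chi_Y=\ch Y/\dim Y$, and let $\one$ be $\chi_\Lambda$ divided by its dimension. We also write $q^n$ for the one-dimensional module of weight $-n\delta$.

\subsection{The order}
The next lemma says that a window of finitely many factors, placed as far out as we like, can compare any two characters once their energies are far enough apart.

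\begin{lemma}\label{lem:block}
For every $a\ge1$ there are a module $R=\fv_a\oplus\dots\oplus\fv_{a'}$ and a constant $C$ with the following property. Let $Y,Y'$ be nonzero modules such that every weight $\gamma$ of $Y\otimes Y'^*$ lies in $Q$ and satisfies
\begin{equation}\label{eq:cone}
\en\gamma\ge C(1+|\bar\gamma|).
\end{equation}
Then $(\bar\chi_{Y'}-\bar\chi_Y)\ch\Sym R\ge0$.
\end{lemma}

\begin{proof}
The modules with weights in $Q$ are the representations of a connected reductive group $G$ with character lattice $Q$. Let $N$ be a positive multiple of the order of the twist, let $n=\deg N\delta$, and put $U=\fv_1\oplus\dots\oplus\fv_{n-1}$. The loop realization of $\fg$ and the invariant form give
\[
\fv_{j+n}\cong\fv_j\otimes q^N,\qquad U^*\otimes q^N\cong U.
\]
The real roots $\alpha_i$ ($i\notin J$) and $\alpha_i+N\delta$ (all $i$) generate $Q$. So, after enlarging $N$, the weights of $U$ generate $Q$, and $U$ is a faithful representation of $G$. Take $a'$ so large that $R$ contains $U\otimes q^{Ni}$ for $\max(3,\dim U)$ consecutive values of $i$.

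View $\Sym R$ as the ring of polynomial functions on $R^*$. Call a $G$-module $Z$ \emph{covered} if, for generic $x\in R^*$, the forms $z\mapsto f(z)(x)$ with $f\in\Hom_G(Z,\Sym R)$ span $Z^*$. This property passes to direct sums, tensor products and submodules.

The pairings between different copies of $U$ show that $q^{Nm}$ is covered for two consecutive $m$, hence for all large $m$. A generic $x$ has $\dim U$ components forming a basis of $U^*$. Hence $U\otimes q^{Nm}$ is covered for all large $m$. By faithfulness, every irreducible $Z$ embeds in a tensor product of copies of $U$ and $U^*$. So $Z\otimes q^{Nm}$ is covered for all large $m$. Applying this to $Z\otimes q^i$ for $0\le i<N$, we find that $Z\otimes q^m$ is covered for all large $m$.

The dominant weights in $Q$ are the lattice points of a rational polyhedral cone. Thus a dominant $\gamma$ with $|\en\gamma|\le1$ is a sum of $O(1+|\bar\gamma|)$ elements of a fixed finite set of dominant weights. Taking tensor products, we see that for a suitable $C$ every module whose weights satisfy \eqref{eq:cone} is covered.

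In particular $Y\otimes Y'^*$ is covered. So the equivariant $\Sym R$-linear maps $Y\otimes\Sym R\to Y'\otimes\Sym R$, evaluated at a generic $x$, give all of $\Hom(Y,Y')$. Hence there is such a map
\[
Y^{\oplus\dim Y'}\otimes\Sym R\longrightarrow Y'^{\,\oplus\dim Y}\otimes\Sym R
\]
that is invertible at $x$. It is injective, and the character of its cokernel gives the claim.
\end{proof}

Fix modules $R_1,\dots,R_{M_*}$ as in the lemma, with disjoint ranges of degrees. We call them \emph{blocks}, and put $K_i=\ch\Sym R_i$. Write $F\succeq_aF'$ if $(F-F')\prod_{i\in S}K_i\ge0$ for every set $S$ of $a$ blocks. These inequalities can be added, and can be multiplied by series that are $\ge0$. Moreover,
\[
F\succeq_a0,\quad F'\succeq_{a'}0,\quad a+a'\le M_*\qquad\Longrightarrow\qquad FF'\succeq_{a+a'}0.
\]
Every index $a$ used below is bounded in terms of $\fg$ and $J$ alone, independently of the blocks. We take $M_*$ larger than all these indices and omit them. Thus $F\succeq0$ implies $FP_d\ge0$ as soon as $d$ is at least the top degree of the blocks.

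From now on, $c$ and $C$ are positive constants that may change from line to line. They depend only on $\fg,J,\Lambda$ and the blocks, unless stated otherwise. For series, $F=O(B)$ means $-CB\preceq F\preceq CB$. Such bounds can be multiplied, because
\[
2(BB'\mp FF')=(B-F)(B'\pm F')+(B+F)(B'\mp F').
\]

For real $s$ we write $q^s$ for $q^{\lfloor s\rfloor}$. By Lemma \ref{lem:block} there is an $L$ with
\begin{equation}\label{eq:mono}
q^s\preceq q^{s'}\qquad(s\ge s'+L).
\end{equation}
The identity $1-y^j-jy^j(1-y)=(1-y)\sum_{i<j}(y^i-y^j)$, with $y=q^n$, gives
\begin{equation}\label{eq:small}
0\preceq q^{jn}(1-q^n)\preceq 1/j\qquad\text{for integers }n\ge L,\ j\ge1.
\end{equation}
Here index $2$ suffices, whatever $j$ is.

Now let $Y$ be an irreducible $\fl$-module, let $\gamma\in Q$, and let $t\ge1+|\bar\gamma|$. Lemma \ref{lem:block} gives
\begin{equation}\label{eq:comp}
\begin{aligned}
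q^{\en\gamma+Ct}&\preceq\bar\chi_Y\preceq q^{\en\gamma-Ct}&&\text{if $Y$ has highest weight $\gamma$},\\
q^{\en\gamma+Ct}\one&\preceq\bar\chi_Y\preceq q^{\en\gamma-Ct}\one&&\text{if $Y$ has highest weight $\Lambda+\gamma$}.
\end{aligned}
\end{equation}
In particular, for $t\ge1+|\bar\xi|$,
\begin{equation}\label{eq:size}
\chi[\xi]=O\bigl(t^bq^{\en\xi-Ct}\one\bigr),\qquad\text{and}\qquad
\chi[\xi]\succeq p(\bar\xi)q^{\en\xi+Ct}\one\ \text{ if $\bar\xi$ is dominant}.
\end{equation}

\section{Preliminary cancellations}\label{sec:canc}

Let $\fa_d$ be the sum of the root spaces of $\fu$ that do not lie in $\fv_1\oplus\dots\oplus\fv_d$. It is a subalgebra. In setting (H) this uses the fact that the imaginary root spaces of $\fu$ commute.

\begin{lemma}\label{lem:hom}
\textup{(i)} Let $\fg$ be of finite or affine type. Then $T_0/D_\infty$ has nonnegative coefficients. So does $(T_k-e^{w(\Lambda+\rho)-\rho})/D_\infty$, for every $w\in W^J$ of length $k\ge1$.

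\textup{(ii)} For affine $\fg$ and $k\ge1$, we have $T_kP_d\ge\sum_{i\ge k}(-1)^{i-k}\ch H_i(\fa_d,\cL)$.
\end{lemma}

\begin{proof}
Take an $\fl$-equivariant minimal graded free resolution of $\cL$ over $U(\fu)$. Its terms are $F_i=U(\fu)\otimes H_i(\fu,\cL)$, and only finitely many are nonzero in each degree. By Theorem \ref{thm:GL}, $T_0/D_\infty=\ch\cL$, and $T_k/D_\infty$ is the character of the image of $F_k$ in $F_{k-1}$. By minimality, the generator of weight $w(\Lambda+\rho)-\rho$ has nonzero image. This image generates a free submodule, since $U(\fu)$ has no zero divisors. This proves (i).

Each $F_i$ is free over $U(\fa_d)$. So the complex $F_\bullet/\fa_dF_\bullet$ computes $H_\bullet(\fa_d,\cL)$. The alternating sum of the characters of its terms with $i\ge k$ is $T_kP_d$. It exceeds the alternating sum in (ii) by the character of the image of the $k$th differential.
\end{proof}

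The comparison \eqref{eq:comp} loses an energy proportional to the size of the weight. For neighbouring weights a bounded loss is enough.

\begin{lemma}\label{lem:near}
Given $\varepsilon,B>0$, there is an $L'$ such that $\chi[\xi]\preceq(1+\varepsilon)\chi[\xi']$ whenever
\[
|\bar\xi-\bar\xi'|\le B,\qquad\en\xi-\en\xi'\ge L',\qquad(\xi',\alpha)\ge L'\quad(\alpha\in\Delta_J^+).
\]
\end{lemma}

\begin{proof}
For even $n$ let
\[
\pi_n=\prod_{\alpha\in\Delta_J^+}\frac1{n+1}\sum_{|i|\le n/2}e^{i\alpha}.
\]
By Weyl's formula this is the normalized character of an irreducible $\fl$-module. We claim that, for large $n$,
\begin{equation}\label{eq:fol}
e^\beta\pi_n^2\le\pi_n^2+\varepsilon\pi_{4n}\quad\text{coefficientwise}\qquad(\beta\in\mathbb Z\Delta_J,\ |\beta|\le2B).
\end{equation}
Indeed, $e^\beta-1$ is a sum of $O_B(1)$ terms $\pm e^{\beta'}(1-e^\alpha)$, with $\alpha$ simple and $\beta'\in\mathbb Z\Delta_J$ bounded. The square of $\sum_{|i|\le n/2}e^{i\alpha}$ has coefficients at most $n+1$, and its product with $1-e^\alpha$ has coefficients $0,\pm1$. Distribute $e^{\beta'}$ among the factors of the simple roots. Then each term times $\pi_n^2$ is bounded in absolute value by $4^b(n+1)^{-1}\pi_{4n}$, which proves \eqref{eq:fol}.

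Let $Y$ be the irreducible $\fl$-module with extremal weight $\gamma=\xi-\xi'$. Apply \eqref{eq:fol} to $\beta=\gamma-\gamma'$, multiply by $e^{\xi'+\gamma'}$, and average over the weights $\gamma'$ of $Y$. We get
\[
e^\xi\pi_n^2\le e^{\xi'}\bar\chi_Y(\pi_n^2+\varepsilon\pi_{4n})\quad\text{coefficientwise}.
\]
For large $L'$ all exponents here are dominant, so applying $\chi[\,\cdot\,]$ gives
\[
\chi[\xi]\pi_n^2\le\chi[\xi']\bar\chi_Y(\pi_n^2+\varepsilon\pi_{4n}).
\]
By Lemma \ref{lem:block}, choose $m$ with $q^m\preceq\pi_n^2$. For large $L'$ the same lemma shows that $\bar\chi_Y\pi_n^2$ and $\bar\chi_Y\pi_{4n}$ are both $\preceq q^m$. Hence $q^m\chi[\xi]\preceq(1+\varepsilon)q^m\chi[\xi']$.
\end{proof}

For a finitely supported function $\omega\colon X\to\mathbb R$ and $\lambda\in\Gamma$, put
\[
\omega[\lambda]=\sum_x\omega(x)\Psi(x+\lambda).
\]
Call $\omega$ a \emph{cell} if $\sum_{\lambda\in\Gamma}\omega(x+\lambda)=\sgn(x)$ for all $x\in X$. For every cell we have $T_0=|W_J|^{-1}\sum_\lambda\omega[\lambda]$. We now construct a cell with strong internal cancellation. Put $M=r+b+1$.

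\begin{lemma}\label{lem:cell}
The following bounds hold uniformly for $\lambda\in\Gamma$ and integers $j\ge1$, where $t=1+\|\lambda\|$.

\textup{(i)} For a fixed $\omega$ with $\sum_x\omega(x)=0$,
\[
\omega[\lambda]=O\bigl((t^{-1}+j^{-1})\,t^bq^{E(\lambda)-Cjt}\one\bigr).
\]

\textup{(ii)} There is a cell $\nu$ with $\sum_x\nu(x)x=0$ and
\[
\nu[\lambda]=O\bigl(j^{-M}t^bq^{E(\lambda)-Cjt}\one\bigr).
\]
\end{lemma}

\begin{proof}
Let $h=\lceil Ct\rceil$ with $C$ large. Two series lying between $q^h$ and $q^{-h}$ differ by $O(q^{-h}(1-q^{2h}))$. By \eqref{eq:small} this is
\begin{equation}\label{eq:diff}
O(j^{-1}q^{-Cjt}).
\end{equation}
The same holds with a factor $\one$ throughout. So \eqref{eq:comp} gives, for $x$ in the support of $\omega$,
\[
\Psi(x+\lambda)=p(x+\lambda)q^{E(\lambda)}\one+O\bigl(j^{-1}t^bq^{E(\lambda)-Cjt}\one\bigr).
\]
Since $\sum\omega(x)p(x+\lambda)=O(t^{b-1})$, part (i) follows.

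For (ii), let $\mathcal I$ be the augmentation ideal of $\mathbb R[Q]$, and let $\mathcal I_0$ be the set of its $W_J$-invariant elements. The generator $1-e^{\alpha_i}$ of $\mathcal I$ is a root of the polynomial $\prod_{v\in W_J}(Z-(1-e^{v\alpha_i}))$, whose nonleading coefficients lie in $\mathcal I_0$. Hence $\mathcal I^{M'}\subseteq\mathcal I_0^M\,\mathbb R[Q]$ for some $M'$.

The set $X$ consists of $|W_0|$ cosets of $\Gamma$, half of each sign. On each coset, interpolation gives a finitely supported function whose pairing with any polynomial of degree less than $2(M+M')$ is the value of that polynomial at $0$. Multiply these functions by the signs of the cosets and add them. The result is a cell $\nu$ that annihilates all such polynomials. Since $\xi(x)$ is quadratic in $x$,
\[
f=\sum_x\nu(x)e^{\xi(x)-\Lambda-\rho}\in\mathcal I^{M+M'}.
\]

Now $\nu[\lambda]$ is the image of $e^{\xi(x_0+\lambda)}\,t_\lambda f$ under $\chi[\,\cdot\,]$. We have
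\[
t_\lambda(1-e^{\alpha_i})=(1-e^{\alpha_i})+e^{\alpha_i}(1-q^{m_i}),\qquad m_i=O(t).
\]
Write $f$ in terms of products of $M+M'$ generators of $\mathcal I$, apply $t_\lambda$, and expand. Each term has at least $M$ factors $1-q^{m_i}$ or at least $M'$ factors $1-e^{\alpha_i}$. Thus $t_\lambda f$ is a combination, with bounded coefficients, of boundedly many terms
\[
e^\gamma q^mg_1\cdots g_M.
\]
Here $\gamma$ lies in a fixed finite set and $m=O(t)$. Each $g_i$ either is some $1-q^{m'}$ with $m'=O(t)$, or lies in a fixed finite subset of $\mathcal I_0$.

Each $g_i$ is a virtual character of dimension zero, so by \eqref{eq:comp} it satisfies the bound \eqref{eq:diff}. The $g_i$ commute with $\chi[\,\cdot\,]$. Bounding $q^m\chi[\xi(x_0+\lambda)+\gamma]$ by \eqref{eq:size} proves (ii).
\end{proof}

\section{Columns of alcoves and the late tails}\label{sec:late}

In this section we prove that $T_k\succeq0$ for all large $k$. We use a large integer $A$ and a small number $\eta>0$. They are chosen in that order, and $k$ is large in terms of both. Constants do not depend on $A$ or $\eta$ unless this is indicated.

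\subsection{The outer alcoves}
Fix a dominant Weyl chamber of $\Phi$. The norm $\|\cdot\|$ is linear on it. On the corresponding facet of the polytope $\|x\|\le1$, the function $E$ has its minimum at a point $\varpi$ proportional to the sum of the positive roots. This point is interior to the facet, and the other facets are its images under the linear Weyl group. So we can fix a small closed ball $\Pi$ about $\varpi$ inside the facet, and $\eta_0>0$, such that $\min_a|a(x)|\ge2\eta_0$ on $\Pi$ and
\begin{equation}\label{eq:wall}
E(x)\ge\max_\Pi E+c\qquad\text{if }\|x\|=1\text{ and }\min_a|a(x)|\le\eta_0.
\end{equation}
All terms will be compared with
\[
\cM(s)=k^{r-1+b}\,\one\int_\Pi q^{E(kx)+sk}\,dx.
\]
When $r=1$, the set $\Pi$ is a point of measure one. Fix a basis $e_1,\dots,e_r$ of $\Gamma$.

\begin{lemma}\label{lem:outer}
Fix $s$ and a cell $\sigma$ with $\sum\sigma(x)x=0$. Let $\Omega\subset\Gamma$. Suppose that $\|\lambda\|\ge k+A-O(1)$ on $\Omega$, and that $\|\lambda\|=k+A+O(1)$ whenever $\lambda\in\Omega$ has a neighbour $\lambda\pm e_i$ outside $\Omega$. If $A$ is large and $k\ge A$, then
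\[
\sum_{\lambda\in\Omega}\sigma[\lambda]=O(\cM(s)/A).
\]
\end{lemma}

\begin{proof}
Put $\lambda^*=k\lambda/\|\lambda\|$. We first show that, for $t\ge k$ and a suitable $C'$,
\begin{equation}\label{eq:shell}
\sum_{t\le\|\lambda\|<t+1}q^{E(\lambda^*)+(s+C')k}\preceq Ct^{r-1}\int_\Pi q^{E(kx)+sk}\,dx.
\end{equation}
Attach to $\lambda$ the points $x$ with $\|x\|=1$ that are within $1/t$ of $\lambda/\|\lambda\|$. These sets have measure at least $ct^{1-r}$ and bounded overlap, and $E(kx)=E(\lambda^*)+O(k)$ on them. By \eqref{eq:mono}, this bounds the sum by an integral over the sphere $\|x\|=1$. Symmetry reduces that integral to one facet. A fixed contraction towards $\varpi$ maps the facet into $\Pi$ without increasing $E$. This proves \eqref{eq:shell}.

The function $\sigma-\nu$ has sum zero on each coset of $\Gamma$. So it has the form $\sum_i(\omega_i-\omega_i(\cdot-e_i))$ with finitely supported $\omega_i$. Its first moment is zero, which forces $\sum_x\omega_i(x)=0$ for each $i$. Summation by parts gives
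\[
\sum_{\lambda\in\Omega}\sigma[\lambda]=\sum_{\lambda\in\Omega}\nu[\lambda]+\sum\pm\,\omega_i[\lambda],
\]
where the last sum involves only points with $\|\lambda\|=k+A+O(1)$.

Put $m=\|\lambda\|-k\ge A/2$ and $t=1+\|\lambda\|$. We have $E(\lambda)-E(\lambda^*)\ge cmt$. Apply Lemma \ref{lem:cell} with $j=\lfloor c'm\rfloor$, where $c'$ is a small constant. For large $A$ we then have
\[
E(\lambda)-Cjt\ge E(\lambda^*)+(s+C')k+L.
\]
By \eqref{eq:shell}, the terms $\omega_i[\lambda]$ contribute $O((k^{-1}+A^{-1})\cM(s))$. The terms $\nu[\lambda]$ contribute at most a constant times
\[
\sum_{m\ge A/2}m^{-M}(1+m/k)^{r-1+b}\,\cM(s)=O(\cM(s)/A).\qedhere
\]
\end{proof}

\subsection{Reduction to one variable}
Choose an additive map $\varphi\colon Q\to\mathbb Z$ with $\varphi(\delta)=1$, and put $n(x)=\varphi(\Lambda+\rho-\xi(x))$. Then
\begin{equation}\label{eq:n}
n(x')-n(x)=E(x')-E(x)+O(|x'-x|).
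\end{equation}

\begin{lemma}\label{lem:freeze}
Let $\zeta\in V$ be dominant, with $\|\zeta\|=k+O(1)$ and $\min_a|a(\zeta)|\ge\eta k$. Take $O_A(1)$ points $x_i\in X$ within distance $O_A(1)$ of $\zeta$, and real numbers $\beta_i$ with $|\beta_i|\le1$ and $\beta_1=1$. Put $n_i=n(x_i)$ and $f=\sum\beta_iq^{n_i}$. Assume that
\begin{enumerate}
\item[(a)] $n_i\ge n_1+c\eta k$ whenever $\beta_i<0$;
\item[(b)] $f\succeq cq^{n(x_*)}$ for some $x_*\in X$ within distance $O(1)$ of $\zeta$.
\end{enumerate}
Then, for $k$ large in terms of $A$ and $\eta$,
\[
\sum\beta_i\Psi(x_i)\succeq c\,p(\zeta)\,q^{E(\zeta)+C_0k}\one,
\]
where $c$ and $C_0$ do not depend on $A$ or $\eta$.
\end{lemma}

\begin{proof}
We first improve (b). Let $B=O_A(1)$ bound the number of points, and let $y=q^{c\eta k/2}$, with $c$ as in (a). Then $f\succeq q^{n_1}(1-By)$. By (b) and \eqref{eq:n}, we also have $f\succeq cq^{n_1}y^m$ for some $m=O_{A,\eta}(1)$. Since $f\succeq0$, we have $f\succeq y^if$ for $i\ge0$. Hence
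\[
\Bigl(\sum_{i<m}B^i+c^{-1}B^m\Bigr)f\succeq q^{n_1}(1-B^my^m)+B^mq^{n_1}y^m=q^{n_1}.
\]
So $f\succeq c_1q^{n_1}$ for some $c_1=c_1(A,\eta)>0$.

Take $\varepsilon\le1$ with $3\varepsilon B\le c_1/4$. By Lemma \ref{lem:near} and \eqref{eq:n}, there is an integer $L'\ge L$, independent of $k$, such that for large $k$
\[
(1+\varepsilon)^{-1}q^{n_i-n_1+L'}\Psi(x_1)\preceq\Psi(x_i)\preceq(1+\varepsilon)q^{n_i-n_1-L'}\Psi(x_1).
\]
If $\beta_i<0$, then (a) and \eqref{eq:small} give, for large $k$,
\[
\bigl((1+\varepsilon)q^{-L'}-(1+\varepsilon)^{-1}q^{L'}\bigr)q^{n_i}
\preceq\bigl(2\varepsilon+1-q^{2L'}\bigr)q^{n_i-L'}\preceq3\varepsilon q^{n_1+L'}.
\]
Therefore
\[
\sum\beta_i\Psi(x_i)\succeq q^{L'-n_1}\Psi(x_1)\bigl(\tfrac12f-3\varepsilon Bq^{n_1}\bigr)\succeq\tfrac14q^{L'-n_1}\Psi(x_1)f.
\]
Now apply (b), \eqref{eq:size} and \eqref{eq:n}. For large $k$ we have $p(x_1)\ge p(\zeta)/2$ and $E(x_*)=E(\zeta)+O(k)$, and the result follows.
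\end{proof}

\subsection{Positivity of the columns}

\begin{prop}\label{prop:late}
There is a $k_0$ such that $T_k\succeq0$ for all $k\ge k_0$.
\end{prop}

\begin{proof}[Proof for $r\ge2$]
The \emph{star} with centre $\zeta\in\zeta_0+\Gamma$ consists of the points of $X$ whose alcoves have $\zeta$ as a vertex. It has the form $uW_0x_0$, where $\ell(uv)=\ell(u)+\ell(v)$ for $v\in W_0$. The restriction $\sigma$ of $\sgn$ to $W_0x_0$ is a cell. Its first moment vanishes, because the reflection representation of $W_0$ is irreducible of dimension at least two.

Call a star \emph{outer} if $\|\zeta\|>k+A$. For large $A$, all points of the outer stars have length at least $k$. Their union is $W_J$-stable, so their contribution to $T_k$ is
\[
(-1)^k|W_J|^{-1}\sum_{\|\zeta_0+\lambda\|>k+A}\sigma[\lambda],
\]
and Lemma \ref{lem:outer} applies to it. Call the other points that occur in $T_k$ \emph{inner}.

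In each dominant chamber of $\Phi$ choose a simple root $a_*$, and let $e\in\Gamma$ be its coroot. Far from the boundary of the chamber, translation by $e$ raises both $\ell$ and $\|\cdot\|$ by $2$. Let $\zeta$ be a centre in this chamber with
\[
k\le\|\zeta\|<k+2,\qquad\min_a|a(\zeta)|\ge\eta k.
\]
The \emph{column} of $\zeta$ is the set of inner points in the stars with centres $\zeta+ie$, $|i|\le A$. For large $k$ the columns are disjoint, and they contain every inner point with $\min_a|a(x)|>2\eta k$. We check the hypotheses of Lemma \ref{lem:freeze} for a column, with coefficients $(-1)^{\ell(x)-k}$.

\emph{One star.} For a star $uW_0x_0$ of the column and $m\ge0$, put
\[
S_m=\sum_{v\in W_0,\ \ell(v)\ge m}(-1)^{\ell(v)-m}q^{n(uvx_0)}.
\]
If $\alpha$ is a positive root of $W_0$, then $u\alpha$ is a positive root whose wall passes through the centre of the star. That centre is at distance at least $c\eta k$ from the parallel hyperplane through $0$. Hence $\varphi(u\alpha)\ge c\eta k$.

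Apply Lemma \ref{lem:hom}(i) to the finite-type subalgebra with Weyl group $W_0$, with empty Levi set. Divide by the leading exponential, substitute $e^{-\alpha}\mapsto q^{\varphi(u\alpha)}$, and multiply by $\prod_\alpha(1-q^{\varphi(u\alpha)})\succeq0$. This gives
\begin{equation}\label{eq:star}
S_m\succeq0\quad(m\ge0),\qquad S_m\succeq q^{n(uvx_0)}\quad\text{if }\ell(v)=m\ge1.
\end{equation}
Also, $n$ increases by at least $c\eta k$ when $v$ is multiplied on the right by a simple reflection that raises its length.

\emph{Consecutive stars.} Let $z_i$ be the shortest point of the star with centre $\zeta+ie$. Its alcove points from the centre towards the opposite chamber. So $z_{i+1}=z_i+e$, and the hyperplane through $\zeta+ie$ parallel to $\ker a_*$ is a wall of this alcove. Reflecting $z_i$ in that wall gives a point
\[
z_i'=z_i+\theta e,\qquad\ell(z_i')=\ell(z_i)+1.
\]
Here $\theta$ belongs to a fixed finite subset of $(0,1)$. By \eqref{eq:n}, $n(z_{i+1})-n(z_i')\ge c\eta k$. Since $S_0+S_1=q^{n(z_i)}$, we obtain from \eqref{eq:star}
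\begin{equation}\label{eq:tele}
S_1\succeq q^{n(z_{i+1})},\qquad S_0\preceq q^{n(z_i)}-q^{n(z_{i+1})}.
\end{equation}

Every point of the column of length greater than $k$ has a predecessor in the column whose value of $n$ is smaller by at least $c\eta k$. For $z_{i+1}$ the predecessor is $z_i'$, and for any other point it lies in the same star. So $n$ is least at a point $x_1$ of length $k$, and hypothesis (a) holds.

Put $m=k-\ell(z_i)$, which drops by $2$ from one star to the next. The $i$th star contributes $S_m$ to $f$ if $m\ge0$, and $(-1)^mS_0$ if $m<0$. Note that $W_0$ has elements of lengths $2$ and $3$.
\begin{itemize}
\item If the values of $m$ are even, every contribution is $\succeq0$. The one with $m=2$ is $\succeq q^{n(x_*)}$ for a point $x_*$ of length $k$.
\item If they are odd, then \eqref{eq:tele} telescopes, and the stars with $m\le1$ have total contribution $\succeq0$. The others contribute $\succeq0$, and the one with $m=3$ contributes $\succeq q^{n(x_*)}$ for a point $x_*$ of length $k$.
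\end{itemize}
In both cases $x_*$ is within $O(1)$ of $\zeta$, so hypothesis (b) holds.

\emph{Summation.} By Lemma \ref{lem:freeze}, every column contributes $\succeq0$ to $T_k$. Assume $\eta\le\eta_0/4$. Each point of $k\Pi$ is within $O(1)$ of the centre $\zeta$ of a column, and $p(\zeta)\ge ck^b$ there. So the columns together contribute $\succeq c\cM(s)$, for a constant $s$ independent of $A$ and $\eta$.

The inner points outside the columns satisfy $\|x\|=k+O(A)$ and $\min_a|a(x)|\le2\eta k$. For large $k$ there are $O(\eta Ak^{r-1})$ of them. By \eqref{eq:wall}, each has $E(x)\ge\max_{k\Pi}E+ck^2$. So \eqref{eq:size} gives $\Psi(x)=O(k^{1-r}\cM(s))$. Altogether,
\[
T_k\succeq\bigl(c-C/A-C\eta A\bigr)\cM(s).
\]
Choose $A$ large, then $\eta$ small, and then $k$ large.
\end{proof}

\begin{proof}[Proof for $r=1$]
The points occurring in $T_k$ form one or two rays. On each ray they are $z_0,z_1,\dots$, with $\ell(z_i)=k+i$. We have $z_{i+2}=z_i+e$ and $z_1=z_0+\theta e$, where $e$ generates $\Gamma$ and $\theta$ lies in a fixed finite subset of $(0,1)$. Choose an even $h$ with $\|z_h\|=k+A+O(1)$. The ray contributes
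\[
\Bigl(\sum_{i<h}(-1)^i\Psi(z_i)+\theta\Psi(z_h)\Bigr)
+\sum_{\substack{i\ge h\\ i\text{ even}}}\bigl((1-\theta)\Psi(z_i)-\Psi(z_{i+1})+\theta\Psi(z_{i+2})\bigr).
\]
Up to sign, the second sum consists of translates of a cell with first moment zero. By Lemma \ref{lem:outer} it is $O(\cM(s)/A)$.

In the first part, the gaps $g_i=n(z_{i+1})-n(z_i)$ lie between $ck$ and $Ck$ for large $k$. This gives hypothesis (a) of Lemma \ref{lem:freeze}, with $\zeta=x_1=z_0$ and $\eta$ a constant. For a fixed large integer $B$ we have
\[
1-q^{g_i+g_{i+1}}\preceq1-q^{Bg_i}\preceq B(1-q^{g_i}).
\]
Telescoping gives
\[
f\succeq B^{-1}\bigl(q^{n(z_0)}-q^{n(z_h)}\bigr)+\theta q^{n(z_h)}\succeq cq^{n(z_0)},
\]
which is hypothesis (b). So the first part is $\succeq c\cM(s)$ for a constant $s$ independent of $A$. Take $A$ large, and then $k$ large.
\end{proof}

\section{The early tails and the proofs of the theorems}\label{sec:early}

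Now fix $k\ge1$. Constants may depend on $k$, but never on $d$. We first show that all multiplicities in a narrow cone are nonnegative. Step 2 below is a version for characters of a principle of Bateman and Erd\H os \cite{BE}: differences of a partition function are small compared with the function.

\begin{prop}\label{prop:cone}
There is a constant $C_1$ such that the following holds for all large $d$. If $\en\gamma\ge C_1(1+|\bar\gamma|)$, then the irreducible module of highest weight $\Lambda+\gamma$ has nonnegative multiplicity in $T_kP_d$.
\end{prop}

\begin{proof}
We first arrange the blocks. Put $h_i=\lfloor i/(2\deg\delta)\rfloor$. Choose $d_1$ so large that $R_1\subseteq\fv_1\oplus\dots\oplus\fv_{d_1}$, and that for $i>d_1$ we have $h_i\ge1$ and the weights of $\fv_i\otimes q^{-h_i}$ satisfy \eqref{eq:cone} with the constant of $R_1$. Put
\[
N_1=\dim(\fv_1\oplus\dots\oplus\fv_{d_1}),\qquad N_2=\max_i\dim\fv_i,\qquad m=\max(N_1+1,N_2+2).
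\]
These numbers depend only on $R_1$. So we may assume that the other blocks lie in degrees above $d_1$, and that $M_*$ is large compared with $m$. Let $d$ be at least the top degree of the blocks.

\emph{Step 1: a lower bound for $T_k$.}
The series $T_k$ differs from $(-1)^k|W_J|^{-1}\sum_\lambda\nu[\lambda]$ by finitely many characters. For large $t=1+\|\lambda\|$, Lemma \ref{lem:cell}(ii) with $j=\lfloor ct\rfloor$ gives $\nu[\lambda]=O(t^{b-M}\one)$. These bounds are summable over $\Gamma$. Hence there is a finite real combination $F$ of characters with
\[
-\tfrac14\one\preceq T_k-F\preceq\tfrac14\one.
\]

Multiply by $e^{-\Lambda}$ and set every $e^{-\alpha_i}$ equal to $\tau\in(0,1)$. All series involved converge, as does $1/D_\infty$, so our inequalities become numerical ones. The set $W^J$ has an element of length $k$. By Lemma \ref{lem:hom}(i), the value of $T_k$ is therefore at least a fixed power of $\tau$. Letting $\tau\to1$ shows that the dimension of $F$ is at least $3/4$.

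By \eqref{eq:comp}, $F=(\dim F)\one+O(q^{-n}(1-q^{2n})\one)$ for a large fixed $n\ge L$. With $y=q^{2n}$ we get
\[
q^nT_k\succeq\bigl(\tfrac12y-C(1-y)\bigr)\one.
\]
The coefficient of $y^i$ in $(\frac14y-C(1-y))/(1-y)^m$ is $\frac14\binom{i+m-2}{m-1}-C\binom{i+m-2}{m-2}$. It is negative for only finitely many $i$. Since $0\preceq y^i(1-y)^m\preceq(1-y)^m$, we conclude that
\begin{equation}\label{eq:step1}
q^nT_k\succeq\bigl(\tfrac14y-C_2(1-y)^m\bigr)\one
\end{equation}
for some constant $C_2>0$.

\emph{Step 2: the difference $(1-y)^m$ is small, uniformly in $d$.}
Since $K_i\ge yK_i$, each $\Sym R_i$ contains a vector $f_i$ spanning a module of character $y$. These vectors involve disjoint sets of variables. So the algebra
\[
S=\Sym(\fv_{d_1+1}\oplus\dots\oplus\fv_d)/(f_2,\dots,f_{m+1})
\]
satisfies $P_{d_1}\ch S=(1-y)^mP_d$.

For a large integer $j$, put $a_i=\lceil j/i\rceil$ and $Y_i=\Sym^{a_i}\fv_i$. The quotient of $S$ by the ideal generated by the $Y_i$, $d_1<i\le d$, is a quotient of the module
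\[
Z=\bigotimes_{d_1<i<j}\ \bigoplus_{a<a_i}\Sym^a\fv_i.
\]
This module is finite-dimensional and independent of $d$. Hence
\begin{equation}\label{eq:step2}
(1-y)^mP_d\le P_{d_1}\ch Z+\sum_{d_1<i\le d}\ch Y_i\,(1-y)^mP_d.
\end{equation}

By the choice of $d_1$, Lemma \ref{lem:block} gives $K_1\ch Y_i\le K_1(\dim Y_i)q^{a_ih_i}$. We may multiply this by $(1-y)^mP_d/K_1\ge0$. Also $a_ih_i\ge c\max(i,j)$, so \eqref{eq:small} gives
\[
q^{a_ih_i}(1-y)^m\preceq C\max(i,j)^{-m}\,y.
\]
Thus the last sum in \eqref{eq:step2} is at most
\[
C\Bigl(j(j+1)^{N_2}j^{-m}+N_2\sum_{i\ge j}i^{-m}\Bigr)yP_d.
\]
The bracket tends to zero as $j\to\infty$. Fix $j$ so that this bound is at most $yP_d/(8C_2)$. Then \eqref{eq:step1} yields
\begin{equation}\label{eq:step3}
q^nT_kP_d\ge\bigl(\tfrac18yP_d-C_2P_{d_1}\ch Z\bigr)\one.
\end{equation}

\emph{Step 3: growth.}
Let $\en\gamma\ge C_1(1+|\bar\gamma|)$ with $C_1$ large, and consider the irreducible module of highest weight $\Lambda+\gamma$. Its multiplicity in $\one P_{d_1}\ch Z$ is $O((\en\gamma)^{N_1})$, by counting monomials in $N_1$ variables.

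On the other hand, $P_d\ge K_1(1-y)^{-m}$, since $P_{d_1}\ch S\ge K_1$. For $0\le i\le c\en\gamma$, Lemma \ref{lem:block} shows that the irreducible module of highest weight $\Lambda+\gamma+2n(i+1)\delta$ occurs in $\chi_\Lambda K_1$. So the multiplicity in $yP_d\one$ is at least
\[
c\sum_{0\le i\le c\en\gamma}\binom{i+m-1}{m-1}\ge c(\en\gamma)^m.
\]
As $m>N_1$, the right side of \eqref{eq:step3} has positive multiplicity when $C_1$ is large. The factor $q^n$ is absorbed by enlarging $C_1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:real}]
By Proposition \ref{prop:late}, a single $d$ gives $T_kP_d\ge0$ for all $k\ge k_0$. This persists when $d$ increases. It remains to treat each of the finitely many $k<k_0$ for large $d$. Fix such a $k$, and let $C_1$ be as in Proposition \ref{prop:cone}.

The homology $H_i(\fa_d,\cL)$ is a subquotient of $\bigwedge^i\fa_d\otimes\cL$. So its weights are $\Lambda+\gamma$ with $\gamma=\gamma_1+\gamma_2$, where $\gamma_1$ is a sum of $i$ weights of $\fa_d$ and $\Lambda+\gamma_2$ is a weight of $\cL$. For large $d$ we have
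\[
\en\gamma_1\ge0,\qquad|\bar\gamma_1|\le\frac Cd\en\gamma_1,\qquad|\bar\gamma_2|^2\le C(C+\en\gamma_2).
\]
The last inequality is trivial for $\Lambda=0$. At positive level it follows from $(\mu,\mu)\le(\Lambda,\Lambda)$ for weights $\mu$ of $\cL$; see \cite[Proposition 11.4]{Kac}. Hence there is an $E_1$ such that, for all large $d$, each such $\gamma$ with $\en\gamma\ge E_1$ satisfies $\en\gamma\ge C_1(1+|\bar\gamma|)$.

Now consider the multiplicity of a highest weight $\Lambda+\gamma$ in $T_kP_d$. Suppose first that $\en\gamma\ge E_1$. Either Proposition \ref{prop:cone} applies, or this weight does not occur in the homology and Lemma \ref{lem:hom}(ii) applies. In both cases the multiplicity is nonnegative.

Suppose next that $\en\gamma<E_1$. Then $\en\gamma_1<E_1+C$, so for large $d$ no root space of degree greater than $d$ is involved. In setting (L), this means that $H_i(\fa_d,\cL)$ vanishes in this weight for $i\ge1$. Lemma \ref{lem:hom}(ii) now proves Theorem \ref{thm:main}.

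In setting (H), the homology in this weight equals that of the abelian algebra $\mathfrak s=\bigoplus_{n\ge1}\fg_{-n\delta}$. At positive level, $\cL$ is free over $U(\mathfrak s)$, by the structure of modules over a Heisenberg algebra \cite[Lemma 9.13]{Kac}. So the homology again vanishes for $i\ge1$. For $\Lambda=0$ the homology is $\bigwedge^i\mathfrak s$, whose weights are multiples of $\delta$. The only coefficients left are those of $q^n$ with $k<k_0$ and $n<E_1$. This proves Theorem \ref{thm:real}.
\end{proof}

We end this section with the partition inequalities.

\begin{proof}[Proof of Corollary \ref{cor:core}]
Take $\fg$ of type $A_{t-1}^{(1)}$, $J=\{1,\dots,t-1\}$ and $\Lambda=0$. Set $e^{-\alpha_i}=1$ for $i\in J$. Then $D_d$ becomes $(q;q)_d^{\,t^2-1}$. The standard bijection between $W^J$ and $t$-cores sends $\ell(w)$ to $s_t(\lambda)$ \cite{LM}. Under this bijection $\chi_{w\rho-\rho}$ specializes to
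\[
q^{|\lambda|}\prod_{h\in\mathcal H(\lambda)}\bigl|1-t^2/h^2\bigr|;
\]
see \cite[Theorem 1.1]{Han} for odd $t$ and \cite{DH} for all $t$. Without the absolute values the product has sign $(-1)^{s_t(\lambda)}$. So the series in the corollary is the specialization of $T_k/D_d$.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

The proof has a part that is uniform in $k$, which rests on the geometry of alcoves, and a part for fixed $k$, which rests on homology and growth. Neither part gives a useful value of $d$. Conjecture \ref{conj} suggests that the least admissible $d$ is small, and it would be interesting to determine it for each type. We also do not know whether $d$ can be chosen independently of $\Lambda$.

The positivity in Theorem \ref{thm:main} is not obtained from a single injection. It is natural to ask for a set of coloured partitions with bounded parts that is counted by $T_k/D_d$, in the spirit of the minimal-excludant constructions of \cite{AM,DS}.

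\appendix
\section{Failure in hyperbolic type}\label{app}

The definition of $T_k$ makes sense for any symmetrizable Kac--Moody algebra. The following result shows that our theorems do not extend to algebras such as $E_{10}$.

\begin{prop}
Let $\fg$ be symmetrizable of hyperbolic type with $n\ge3$ simple roots, and take $J=\varnothing$ and $\Lambda=0$. Let $D$ be a finite product of factors $1-e^{-\alpha}$ with $\alpha$ a positive root, or the product of these factors over all positive real roots. Then $T_1/D$ or $T_2/D$ has a negative coefficient.
\end{prop}

\begin{proof}
Suppose not. For $t$ in the open fundamental chamber, set $e^{-\alpha_i}=e^{-(\alpha_i,t)}\in(0,1)$. All the series converge. Since $T_1=1-T_0$ and $T_2=T_0-1+\sum e^{-\alpha_i}$, we get $|T_0|\le n$.

The form has signature $(n-1,1)$. The chamber lies in the light cone and projects to a simplex $\Omega$ of finite volume in hyperbolic space $\mathbb H^{n-1}$; see \cite[\S5.10]{Kac} and \cite[V, \S4, Exercises]{Bou}. Let $z_0\in\Omega$ be the image of $\rho$. Multiplying $T_0$ by $e^{(\rho,t)}\le1$, we see that
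\[
G_\tau(z)=\sum_{w\in W}(-1)^{\ell(w)}e^{-\tau\cosh\operatorname{dist}(wz_0,z)}
\]
is bounded by $n$ for all $\tau>0$ and $z\in\Omega$.

The Dirichlet Laplacian on $\Omega$ has discrete spectrum, because the cross-sections of any cusps shrink to points. Let $\phi>0$ be its first eigenfunction. The eigenvalue is at least the bottom of the spectrum of $\mathbb H^{n-1}$, so it equals $(n-2)^2/4+s^2$ with $s$ real. Extend $\phi$ by odd reflections to an eigenfunction on $\mathbb H^{n-1}$. Unfolding and Selberg's formula for radial kernels \cite{Sel} give
\[
\int_\Omega G_\tau\phi=\int_{\mathbb H^{n-1}}e^{-\tau\cosh\operatorname{dist}(z_0,z)}\phi(z)\,dz
=2\Bigl(\frac{2\pi}\tau\Bigr)^{(n-2)/2}K_{is}(\tau)\,\phi(z_0).
\]
The left side is bounded in $\tau$, since $\phi$ is integrable on $\Omega$. For real $s$, the Bessel function $K_{is}(\tau)$ does not tend to zero as $\tau\to0$. As $n\ge3$, the right side is unbounded, which is a contradiction.
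\end{proof}

\end{document}
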